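\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CI}{\mathcal I}
\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}
\newcommand{\CT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\kst}{\,|\;}
\newcommand{\gH}{\operatorname{H}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
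\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Toric threefolds without positive tilting bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k\geq 20$ we present a projective crepant resolution of $\C^3/(\Z/k\Z)^2$ that has no tilting bundle $\CO\oplus\CG$ with $\CG$ nef, whatever the rank of $\CG$. Consequently, this resolution is not the moduli space of $0$-generated modules over any noncommutative crepant resolution.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Positive Tilting Bundles}\label{sub:positive}
Let $Y$ be a smooth variety over $\C$ that is projective over an affine variety. A vector bundle $\CT$ on $Y$ is \emph{tilting} if $\Ext^{>0}(\CT,\CT)=0$ and $\CT$ generates the derived category. We call it \emph{positive} if
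\begin{equation}
\CT=\CO_Y\oplus\CG\quad\text{with $\CG$ nef},
\end{equation}
that is, no pullback of $\CG$ to a smooth complete curve has a quotient line bundle of negative degree. For instance, $\CG$ may be globally generated, or it may be built from nef line bundles by extensions, such as the universal extensions of Altmann, Flatt and Hille \cite{AFH}. The summand $\CO_Y$ keeps us from achieving positivity by an ample twist.

Beilinson's bundle on $\PP^n$ is positive. So is the tautological bundle on the $G$-Hilbert scheme of a finite group $G\subseteq\SL(3,\C)$, which is tilting by \cite{BKR}. By Van den Bergh \cite{VdB1}, a tilting bundle $\CO_Y\oplus\CG$ with $\CG$ globally generated exists on every resolution of an affine variety with rational singularities whose fibres have dimension at most one. Global generation means precisely that the fibres of $\CT$ are \emph{$0$-generated} modules over $\End(\CT)$ \cite[Prop.~2.3]{CIK}. Thus it provides a distinguished way to view $Y$ as a moduli space of modules.

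For compound Du Val singularities, Wemyss \cite{Wem} obtains \emph{every} minimal model in this way: one keeps the $0$-generated stability condition and mutates the algebra. Nolla de Celis and Sekiya \cite{NS} had done this for $\C^3/G$ with $G\subseteq\SO(3)$ cyclic, dihedral or tetrahedral. All these cases have one-dimensional fibres, and an extension of the techniques to general Gorenstein threefolds is anticipated in \cite[\S1.3]{Wem}. We show that with two-dimensional fibres the required bundles need not exist, even for abelian $G$.

\begin{theorem}\label{thm:main}
Let $k\geq 20$, and let $G\cong(\Z/k\Z)^2$ be the group of diagonal matrices $g\in\SL(3,\C)$ with $g^k=1$. There is a projective toric crepant resolution $Y\to\C^3/G$ with the following property. If $\CT=\CO_Y\oplus\CG$ is a nef vector bundle and
\[
\Ext^1(\CT,\CT)=\Ext^2(\CT,\CT)=0,
\]
then $\CT$ is trivial on the fibre over the origin. In particular, $Y$ has no positive tilting bundle.
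\end{theorem}

By Craw and Ishii \cite{CI}, this $Y$ is a moduli space of representations of the McKay quiver for some stability condition, and so it does have a tilting bundle. Hence varying the stability condition reaches resolutions which varying the algebra cannot reach, see Corollary~\ref{cor:nccr}.

King \cite{King} conjectured that smooth complete toric varieties have tilting bundles that are sums of line bundles. The counterexamples in \cite{HP1,Efi} concern summands of rank one only, and on rational surfaces universal extensions of higher rank repair the failure \cite{HP2}. The obstruction in Theorem~\ref{thm:main} is insensitive to the rank. It does use positivity and the affine base. Thus we do not decide whether every smooth \emph{projective} toric variety has a tilting bundle, or a positive one. A weaker statement for that case is given in subsection~(\ref{sub:projective}).

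\subsection{The Pinwheel Example}
Toric crepant resolutions of $\C^3/G$ correspond to unimodular triangulations of a lattice triangle of side length $k$. We prescribe only the outermost layer of triangles. For $k=8$ it looks as follows, with the grey part still to be triangulated:
\[
\begin{tikzpicture}[x={(0.95cm,0cm)},y={(0.475cm,0.823cm)}]
\fill[black!12] (1,1)--(6,1)--(1,6)--cycle;
\draw (1,0)--(1,1);
\foreach \i in {2,...,8} \draw (\i,0)--(2,1);
\foreach \j in {3,...,6} \draw (8,0)--(\j,1);
\foreach \i in {0,...,8} {\draw (8-\i,\i)--(6,1); \draw (0,\i)--(1,6);}
\foreach \j in {0,...,5} {\draw (0,8)--(6-\j,1+\j); \draw (0,0)--(1,6-\j);}
\draw[thick] (0,0)--(8,0)--(0,8)--cycle;
\draw[thick] (1,1)--(6,1)--(1,6)--cycle;
\draw[very thick,orange] (1,0)--(2,1);
\end{tikzpicture}
\]
If the bottom side followed the same pattern as the other two, we would have a version of the classical twisted triangulation, which is not regular, cf.~\cite[\S7.1]{DRS}. Similar twists produce the complete toric threefolds without nontrivial nef line bundles in \cite{FP}. The orange edge restores projectivity, but it leaves very little room for nef line bundles.

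Let $Z\subseteq Y$ be the fibre over the origin. For a nef line bundle $\CL$ on the surface $Z$ we regard $\CL^2$ as an area and $p(\CL)\coloneqq-\omega_Z\cdot\CL$ as a perimeter. In section~\ref{sec:pinwheel} we show that the pinwheel forces
\begin{equation}
\CL^2\geq\Big(\frac13-\frac1{k-7}-\frac1{(k-7)^2}\Big)\,p(\CL)^2 .
\end{equation}
In section~\ref{sec:inequality} we show that the determinant of a positive tilting bundle satisfies
\begin{equation}
\CL^2<\frac14\,p(\CL)^2 .
\end{equation}
For $k\geq20$ these two inequalities contradict each other.

\section{Toric Geometry}\label{sec:toric}
Our reference for toric varieties is \cite{CLS}, and for regular triangulations it is \cite{DRS}.

\subsection{The Quotient and its Resolutions}
Fix $k\geq 8$ and write $\one\coloneqq(1,1,1)$. We use the mutually dual lattices
\begin{equation}
N\coloneqq\{(a,b,c)\in\Z^3\kst a+b+c\in k\Z\},\qquad M\coloneqq\Z^3+\Z\cdot\tfrac1k\one .
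\end{equation}
The positive orthant defines the affine toric variety $\C^3/G=\Spec R$, where
\[
R=\C[x,y,z,w]/(xyz-w^k).
\]
Here $x,y,z,w$ are the characters of the three unit vectors and of $\frac1k\one$. Let
\[
\Delta\coloneqq\{(a,b,c)\in\R^3_{\geq0}\kst a+b+c=k\}.
\]
Differences of lattice points of $\Delta$ lie in $N_0\coloneqq\{(a,b,c)\in\Z^3\kst a+b+c=0\}$. On $N_0$ we have the unimodular area form $[u,v]\coloneqq u_1v_2-u_2v_1$. It is invariant under the rotation $\rho(a,b,c)\coloneqq(c,a,b)$, and we use it to orient the plane of $\Delta$.

A regular unimodular triangulation of $\Delta$ yields a projective crepant resolution $Y\to\Spec R$. A lattice point $n\in\Delta$ corresponds to a prime divisor $D_n$. This divisor is compact if and only if $n$ lies in the inner triangle
\[
\Delta^\circ\coloneqq\{(a,b,c)\in\Delta\kst a,b,c\geq1\}.
\]
The domains of linearity of the concave function $\min(a,b,c,1)$ form a regular subdivision of $\Delta$ into $\Delta^\circ$ and three trapezoids.

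\begin{definition}
A regular unimodular triangulation of $\Delta$ is \emph{framed} if it refines this subdivision. Its edges from $\partial\Delta^\circ$ to $\partial\Delta$ are called \emph{spokes}.
\end{definition}

For the rest of this section let $Y$ come from a framed triangulation. Set $Z\coloneqq\sum_{n\in\Delta^\circ}D_n$ and $B\coloneqq\sum_{n\in\partial\Delta}D_n$.

\begin{lemma}\label{lem:fibre}
The scheme-theoretic fibre of $Y$ over the origin is $Z$. It is a reduced, connected, projective surface and a local complete intersection, and $\omega_Z\cong\CO_Y(-B)|_Z$.
\end{lemma}

\begin{proof}
The functions $x,y,z,w$ vanish along $D_{(a,b,c)}$ to the orders $a,b,c,1$. Hence they lie in the ideal of $Z$. On the chart of a triangle in $\Delta^\circ$, the function $w$ is an equation for $Z$. On the chart of a triangle in a trapezoid, one of $x,y,z$ is such an equation. So the four functions generate $\CO_Y(-Z)$. The divisor $Z$ is reduced by definition, and it is connected because $\Delta^\circ$ is triangulated. Finally, apply adjunction to $K_Y=-Z-B$.
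\end{proof}

\subsection{Line Bundles on the Fibre}
Every edge $[n,u]$ not contained in $\partial\Delta$ has an endpoint in $\Delta^\circ$, so its torus invariant curve lies in $Z$. Given a line bundle $\CL$ on $Z$, we denote its degree on this curve by $\ell_{nu}$. Intersection numbers on $Z$ are the sums of those on the components $D_n$.

Number the spokes counterclockwise by $s=1,\dots,q$, starting anywhere. Let $n_s\in\partial\Delta^\circ$ and $o_s\in\partial\Delta$ be the endpoints of the spoke $s$, and set
\begin{equation}
\ell_s\coloneqq\ell_{n_so_s},\qquad v_s\coloneqq o_s-n_s\in N_0,\qquad \kappa_s\coloneqq\det(\one,n_s,o_s).
\end{equation}
As in the Maxwell--Cremona correspondence, one may think of the degrees as tensions along the edges. Then (i) below says that the total force and the total torque on $\Delta^\circ$ vanish.

\begin{proposition}\label{prop:spokes}
Every nef line bundle $\CL$ on $Z$ satisfies
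\begin{enumerate}
\item[(i)] $\sum_s\ell_sv_s=0$ and $\sum_s\ell_s\kappa_s=0$,
\item[(ii)] $p(\CL)=-\omega_Z\cdot\CL=\sum_s\ell_s$,
\item[(iii)] $\CL^2=\sum_{s<s'}\ell_s\ell_{s'}[v_s,v_{s'}]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n\in\Delta^\circ$ be a lattice point. The fan of the smooth complete surface $D_n$ lives in $N/\Z n\cong N_0$. Its primitive ray generators are the vectors $u-n$, with $u$ running through the neighbours of $n$. Since principal divisors on $D_n$ have intersection number zero with $\CL$, we get
\begin{equation}\label{eq:balance}
\sum_u\ell_{nu}(u-n)=0 .
\end{equation}
Taking the cross product with $n$ gives $\sum_u\ell_{nu}\,n\times u=0$. When we add these equations over all $n$, the edges inside $\Delta^\circ$ cancel, and $\sum_s\ell_s\,n_s\times o_s=0$ remains. Now (i) follows from
\[
\one\times(n_s\times o_s)=-k\,v_s\quad\text{and}\quad\one\cdot(n_s\times o_s)=\kappa_s.
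\]
The divisor $B$ cuts out on $D_n$ the sum of the curves of the spokes at $n$. Together with Lemma~\ref{lem:fibre}, this shows (ii).

For (iii) we assign to each triangle $\tau$ a point $m_\tau\in N_0$ such that
\[
m_{\tau'}-m_\tau=\ell_{nu}(u-n)
\]
whenever $\tau$ lies to the right and $\tau'$ to the left of the edge directed from $n$ to $u$. This is possible because $\Delta$ is a disc and, by \eqref{eq:balance}, the prescribed differences add up to zero around each interior vertex.

For fixed $n\in\Delta^\circ$, the points $m_\tau$ with $n\in\tau$ run counterclockwise through a convex, possibly degenerate, polygon with edge vectors $\ell_{nu}(u-n)$. Up to translation and the identification of $N_0$ with its dual via $[\,\cdot\,,\cdot\,]$, this is the polygon of the nef line bundle $\CL|_{D_n}$. The self-intersection number of $\CL|_{D_n}$ is twice its area. This equals $\sum[m_\tau,m_{\tau'}]$, summed over the pairs where $\tau'$ follows $\tau$ counterclockwise around $n$.

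In the sum over all $n$, each edge inside $\Delta^\circ$ occurs twice, with $\tau$ and $\tau'$ interchanged. So only the spokes contribute. Let $m_{s-1}$ and $m_s$ belong to the triangles before and after the spoke $s$. After a translation we have $m_0=m_q=0$ and $m_s=\sum_{s'\leq s}\ell_{s'}v_{s'}$. Hence
\[
\CL^2=\sum_s[m_{s-1},m_s]=\sum_{s<s'}\ell_s\ell_{s'}[v_s,v_{s'}].\qedhere
\]
\end{proof}

\section{From Tilting Bundles to an Inequality}\label{sec:inequality}
This section uses no toric geometry. Let $R$ be a noetherian $\C$-algebra and $Y\to\Spec R$ a projective morphism with fibres of dimension at most two. Let $Z$ be the scheme-theoretic fibre over a maximal ideal $\mathfrak m$ with residue field $\C$. We assume that $Z$ is reduced, connected, and a local complete intersection of pure dimension two.

\subsection{Restricting to the Fibre}

\begin{lemma}\label{lem:restrict}
If a vector bundle $\CF$ on $Y$ satisfies $\gH^1(Y,\CF)=\gH^2(Y,\CF)=0$, then $\gH^1(Z,\CF|_Z)=\gH^2(Z,\CF|_Z)=0$.
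\end{lemma}

\begin{proof}
By the bound on the fibre dimension, $\gH^3(Y,-)$ vanishes on coherent sheaves. Thus $\gH^2(Y,-)$ is right exact. The ideal $\CI=\mathfrak m\CO_Y$ of $Z$ is generated by finitely many global sections. So $\CF\otimes\CI$ is a quotient of a direct sum of copies of $\CF$, and $\gH^2(Y,\CF\otimes\CI)=0$. The claim now follows from the cohomology sequence of
\[
0\to\CF\otimes\CI\to\CF\to\CF|_Z\to0.\qedhere
\]
\end{proof}

\subsection{Eliminating the Rank}
Bounding Chern classes by Euler characteristics of known sign is classical for rigid bundles on smooth surfaces, see \cite{DLP,Muk}. Here two such conditions combine to an inequality that involves neither the rank nor the second Chern class.

\begin{theorem}\label{thm:inequality}
Let $\CT=\CO_Y\oplus\CG$ be a vector bundle with $\Ext^1(\CT,\CT)=\Ext^2(\CT,\CT)=0$. Assume that $\CT|_Z$ is nef and not trivial. Then $\CL\coloneqq\det\CT|_Z$ satisfies
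\[
\CL^2<\tfrac14\,(\omega_Z\cdot\CL)^2 .
\]
\end{theorem}

\begin{proof}
We work on $Z$ and write $\CF\coloneqq\CT|_Z$. Since $\CO_Y$ is a direct summand of $\CT$, Lemma~\ref{lem:restrict} shows that $\CO_Z$, $\CF$, $\CF^\vee$ and $\CF^\vee\otimes\CF$ have no higher cohomology. Moreover, $\gH^0(Z,\CO_Z)=\C$.
\\[1ex]
\emph{Step 1.} Every nonzero homomorphism $\varphi\colon\CF\to\CO_Z$ is surjective. Indeed, suppose that $\varphi$ vanishes at a point of an irreducible component without vanishing on the whole component. Choose an irreducible curve through this point on which $\varphi$ is not identically zero. On its normalization, the image of $\varphi$ is a line bundle of negative degree, although $\CF$ is nef. So on each component $\varphi$ vanishes either everywhere or nowhere. As $Z$ is connected and reduced, the claim follows.

Set $V\coloneqq\Hom(\CF,\CO_Z)$. We have just seen that $V\otimes\CO_Z\to\CF^\vee$ is injective on all fibres. Dualizing gives an exact sequence of vector bundles
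\begin{equation}\label{eq:kernel}
0\to\CE\to\CF\to V^\vee\otimes\CO_Z\to0 .
\end{equation}
We have $\det\CE\cong\CL$, and $r\coloneqq\rk\CE$ is positive because $\CF$ is not trivial.
\\[1ex]
\emph{Step 2.} The map $V\otimes\CO_Z\to\CF^\vee$ induces isomorphisms on all cohomology groups. Therefore
\begin{equation}\label{eq:acyclic}
\gH^i(Z,\CE^\vee)=0\quad\text{for all }i.
\end{equation}
Applying $\Hom(\CE,-)$ to \eqref{eq:kernel} now yields $\Ext^1(\CE,\CE)\cong\Ext^1(\CE,\CF)$. Applying $\Hom(-,\CF)$ yields the exact sequence
\[
0=\Ext^1(\CF,\CF)\to\Ext^1(\CE,\CF)\to V\otimes\gH^2(Z,\CF)=0 .
\]
Thus $\Ext^1(\CE,\CE)=0$, and so $\chi(\CE^\vee\otimes\CE)\geq1$.
\\[1ex]
\emph{Step 3.} Set $p\coloneqq-\omega_Z\cdot\CL$, and let $e$ be the degree of $\ch_2(\CE)\cap[Z]$. Riemann--Roch for local complete intersections \cite[\S18.3]{Ful} states that every vector bundle $\CE'$ on $Z$ satisfies
\[
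\chi(\CE')=\rk(\CE')\,\chi(\CO_Z)-\tfrac12\,\omega_Z\cdot\det\CE'+\deg\big(\ch_2(\CE')\cap[Z]\big).
\]
Since $\chi(\CO_Z)=1$, equation \eqref{eq:acyclic} gives $0=r-\frac p2+e$. Consequently,
\[
1\leq\chi(\CE^\vee\otimes\CE)=r^2+2re-\CL^2=r(p-r)-\CL^2\leq\tfrac14p^2-\CL^2.\qedhere
\]
\end{proof}

\begin{example}
For $\CO\oplus\CO(1)\oplus\CO(2)$ on $Y=Z=\PP^2$ we have $r=2$, $p=9$ and $\CL^2=9$. This gives $r(p-r)-\CL^2=5$, which is the dimension of $\End\big(\CO(1)\oplus\CO(2)\big)$. On a cubic surface, the anticanonical class has $\CL^2=p=3$. Hence none of its positive multiples is the determinant of a positive tilting bundle.
\end{example}

\section{Trapping the Nef Cone}\label{sec:pinwheel}
We return to the notation of section~\ref{sec:toric}. Our aim is a framed triangulation for which the ratio $\CL^2/p(\CL)^2$ never drops much below the value $\frac13$ that we saw on the cubic surface.

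\subsection{Constructing the Pinwheel}
The first trapezoid contains the lattice points
\begin{equation}
o(i)\coloneqq(k-i,\,i,\,0)\quad\text{and}\quad n(j)\coloneqq(k-2-j,\,1+j,\,1)
\end{equation}
for $0\leq i\leq k$ and $0\leq j\leq k-3$. We label the second and third trapezoid by applying $\rho$ and $\rho^2$. In each of them, $(i,j)$ denotes the segment from $n(j)$ to $o(i)$. A unimodular triangulation of a trapezoid is a sequence of spokes from $(0,0)$ to $(k,k-3)$ in which each step raises $i$ or $j$ by one. The last spoke of a trapezoid is the first spoke of the next one.

\begin{definition}
A framed triangulation is a \emph{pinwheel} if its spokes in the first trapezoid are
\[
(0,0),\ (1,0),\ (1,1),\ (2,1),\ \dots,\ (k,1),\ (k,2),\ \dots,\ (k,k-3),
\]
and those in each of the other two trapezoids are
\[
(0,0),\ (1,0),\ \dots,\ (k,0),\ (k,1),\ \dots,\ (k,k-3).
\]
The spoke $(1,1)$ of the first trapezoid is called \emph{special}.
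\end{definition}

\begin{lemma}\label{lem:exists}
Pinwheels exist.
\end{lemma}

\begin{proof}
Only regularity is at issue. We look for heights $h$ on the lattice points of $\partial\Delta\cup\partial\Delta^\circ$. In the $t$-th trapezoid consider the slopes
\[
a^t_i\coloneqq h(o(i))-h(o(i-1))\quad\text{and}\quad b^t_j\coloneqq h(n(j))-h(n(j-1)).
\]
They can be prescribed freely, subject to $\sum_{t,i}a^t_i=\sum_{t,j}b^t_j=0$. Suppose that both sequences increase strictly and have no common member. Then the lower convex hull triangulates the trapezoid, and the steps in the sequence of spokes occur in the order of increasing slope. So we need
\begin{gather*}
a^1_1<b^1_1<a^1_2<\dots<a^1_k<b^1_2<\dots<b^1_{k-3},\\
a^t_1<\dots<a^t_k<b^t_1<\dots<b^t_{k-3}\qquad(t=2,3).
\end{gather*}
Choose all slopes except $a^1_1$ and $b^1_1$ in the required order and very close to $1$. The two equations then put $a^1_1$ close to $-(3k-1)$ and $b^1_1$ close to $-(3k-10)$. Hence the remaining inequalities hold, too.

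For small $\eta>0$, the heights $-\min(a,b,c,1)+\eta h$ define a regular subdivision of $\Delta$ that has the required triangles in the three trapezoids. By successively pulling all lattice points, we refine it to a regular triangulation having each of them as a vertex. This does not change the trapezoids. In dimension two, such a triangulation is unimodular.
\end{proof}

\subsection{Estimating the Area}

\begin{proposition}\label{prop:round}
Let $Y$ be given by a pinwheel. Then every nef line bundle $\CL$ on $Z$ satisfies
\[
\CL^2\geq\Big(\frac13-\frac1{k-7}-\frac1{(k-7)^2}\Big)\,p(\CL)^2 .
\]
\end{proposition}

\begin{proof}
We use Proposition~\ref{prop:spokes} and write $p\coloneqq p(\CL)=\sum_s\ell_s$. All $\ell_s$ are nonnegative. The index $t$ is read modulo $3$.
\\[1ex]
\emph{Step 1.} Set $c_1\coloneqq(2,-1,-1)$ and $f_1\coloneqq(-1,1,0)$, and let $c_{t+1}\coloneqq\rho(c_t)$ and $f_{t+1}\coloneqq\rho(f_t)$. Then $c_t=f_{t-1}-f_t$ and $c_{t+1}=c_t+3f_t$. Moreover,
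\begin{equation}\label{eq:brackets}
\begin{gathered}
{[c_t,c_{t+1}]}=3,\qquad [f_t,f_{t+1}]=1,\\
[c_t,f_{t-1}]=[c_t,f_t]=1,\qquad [c_t,f_{t+1}]=-2.
\end{gathered}
\end{equation}
For a spoke $s=(i,j)$ of the $t$-th trapezoid one computes
\begin{equation}
v_s=c_t+(i-j)f_t\quad\text{and}\quad\kappa_s=(k-3)i-kj .
\end{equation}
We count a spoke shared by two trapezoids as the spoke $(0,0)$ of the later one. Now we sort the spokes into three blocks $S_1,S_2,S_3$.
\begin{itemize}
\item If $i<k$, put $s$ into $S_t$ and set $\delta_s\coloneqq i-j$. Then $v_s=c_t+\delta_sf_t$ and $\kappa_s=(k-3)\delta_s-3j$, where $j\in\{0,1\}$.
\item If $i=k$, put $s$ into $S_{t+1}$ and set $\delta_s\coloneqq k-3-j$. Then $v_s=c_{t+1}+\delta_sf_t$ and $\kappa_s=k\delta_s$.
\end{itemize}
The blocks are consecutive intervals in the cyclic order, and all $\delta_s$ are nonnegative integers. The special spoke lies in $S_1$ and has $\delta_s=0$ and $\kappa_s=-3$. Every other spoke satisfies
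\begin{equation}\label{eq:kappa}
\kappa_s\geq(k-6)\,\delta_s .
\end{equation}
Let $p_t\coloneqq\sum_{s\in S_t}\ell_s$, so that $p=p_1+p_2+p_3$. Let $\varepsilon_t\geq0$ be the sum of $\ell_s\delta_s$ over the spokes of the $t$-th trapezoid, and set $\varepsilon\coloneqq\varepsilon_1+\varepsilon_2+\varepsilon_3$.
\\[1ex]
\emph{Step 2.} We show that $\varepsilon$ is small compared to $p$. The equation $\sum_s\ell_sv_s=0$ reads
\[
\sum_t(p_{t+1}-p_t+\varepsilon_t)\,f_t=0.
\]
Up to scaling, the only relation among the $f_t$ is $f_1+f_2+f_3=0$. So the three coefficients agree, and
\begin{equation}\label{eq:differences}
p_t-p_{t+1}=\varepsilon_t-\tfrac13\varepsilon .
\end{equation}
In particular, $3p_1-p=\varepsilon_1-\varepsilon_3\leq\varepsilon$. Denote by $\ell_*$ the degree on the special spoke. Then $\sum_s\ell_s\kappa_s=0$ and \eqref{eq:kappa} give
\[
(k-6)\,\varepsilon\leq3\ell_*\leq3p_1\leq p+\varepsilon,
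\]
that is,
\begin{equation}\label{eq:small}
\varepsilon\leq\frac p{k-7}.
\end{equation}
\emph{Step 3.} The formula in Proposition~\ref{prop:spokes}(iii) is valid for any choice of the first spoke. We average it over the three choices that start with a block. A pair inside one block keeps its order. A spoke of $S_t$ precedes a spoke of $S_{t+1}$ for two of the choices, and follows it for the third. Hence
\[
\CL^2=\sum_t\ \sum_{\substack{s,s'\in S_t\\ s<s'}}\ell_s\ell_{s'}[v_s,v_{s'}]
+\sum_t\ \sum_{\substack{s\in S_t\\ s'\in S_{t+1}}}\ell_s\ell_{s'}\cdot\tfrac13[v_s,v_{s'}].
\]
For $s\in S_t$, the vector $v_s-c_t$ equals $\delta_sf_t$ or $\delta_sf_{t-1}$. Set $d_{ss'}\coloneqq\delta_s+\delta_{s'}+\delta_s\delta_{s'}$. By \eqref{eq:brackets}, we have $[v_s,v_{s'}]\geq-d_{ss'}$ in the first sum and $\frac13[v_s,v_{s'}]\geq1-d_{ss'}$ in the second. Each unordered pair of distinct spokes occurs exactly once, and the sum of $\ell_s\ell_{s'}d_{ss'}$ over these pairs is at most $p\varepsilon+\frac12\varepsilon^2$. Thus
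\[
\CL^2\geq p_1p_2+p_2p_3+p_3p_1-p\varepsilon-\tfrac12\varepsilon^2 .
\]
By \eqref{eq:differences}, we have $\sum_t(p_t-p_{t+1})^2=\sum_t\varepsilon_t^2-\frac13\varepsilon^2\leq\frac23\varepsilon^2$. Therefore
\[
p_1p_2+p_2p_3+p_3p_1=\tfrac13p^2-\tfrac16\sum_t(p_t-p_{t+1})^2\geq\tfrac13p^2-\tfrac19\varepsilon^2 .
\]
Altogether $\CL^2\geq\frac13p^2-p\varepsilon-\varepsilon^2$, and \eqref{eq:small} finishes the proof.
\end{proof}

\subsection{Comparing the Two Inequalities}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y$ be given by any pinwheel; there is one by Lemma~\ref{lem:exists}. For $k\geq20$, the constant in Proposition~\ref{prop:round} is at least
\[
\frac13-\frac1{13}-\frac1{169}=\frac{127}{507}>\frac14 .
\]
Since $\CT$ is nef, so is $\CL\coloneqq\det\CT|_Z$, and we obtain $\CL^2\geq\frac14p(\CL)^2$. By Lemma~\ref{lem:fibre}, the assumptions of section~\ref{sec:inequality} are satisfied. So Theorem~\ref{thm:inequality} forces $\CT|_Z$ to be trivial.

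Now take a torus invariant curve $C\cong\PP^1$ in $Z$. Then
\[
\Ext^i\big(\CT,\CO_C(-1)\big)=\gH^i\big(C,\CO_C(-1)\big)^{\rk\CT}=0\quad\text{for all }i.
\]
Hence $\CT$ does not generate the derived category.
\end{proof}

\begin{remark}
Proposition~\ref{prop:round} concerns only the fibre $Z$, and Theorem~\ref{thm:inequality} allows any noetherian base. So the conclusion persists after completing $R$ at the origin. It also holds for $Y\times\C^d$, which gives examples in every dimension at least three. The fibres have dimension at most two, and by \cite{VdB1} this cannot be lowered.
\end{remark}

\section{Using the Obstruction}

\subsection{Noncommutative Crepant Resolutions}
Let $R$ be the coordinate ring of $\C^3/G$. Let $M_0=R,M_1,\dots,M_n$ be nonzero reflexive $R$-modules such that $\Lambda=\End_R(\bigoplus_iM_i)$ is a \emph{noncommutative crepant resolution}. This means that $\Lambda$ has finite global dimension and is a maximal Cohen--Macaulay $R$-module.

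A $\Lambda$-module of dimension vector $(\rk M_i)_i$ is $0$-generated if it is generated by its one-dimensional component at the vertex $0$. These are the stable modules for any stability parameter $\theta$ with $\theta_i>0$ for all $i\neq0$, and they have a fine moduli space \cite[\S2]{CIK}. Denote by $\Hilb(\Lambda)$ its irreducible component that is birational to $\Spec R$. By \cite[Thm.~6.3.1]{VdB2}, this is a projective crepant resolution, and its tautological bundle is tilting. For the skew group algebra one gets the $G$-Hilbert scheme.

\begin{corollary}\label{cor:nccr}
For $G$ as in Theorem~\ref{thm:main}, the map
\[
\left\{\begin{array}{c}\text{noncommutative crepant}\\ \text{resolutions }\End_R(R\oplus M_1\oplus\dots\oplus M_n)\end{array}\right\}
\xrightarrow{\ \Hilb\ }
\left\{\begin{array}{c}\text{projective crepant}\\ \text{resolutions of }\C^3/G\end{array}\right\}
\]
is not surjective. Its image contains no pinwheel resolution.
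\end{corollary}

\begin{proof}
The tautological bundle on $\Hilb(\Lambda)$ has the summand $\CO$ at the vertex $0$, and it is globally generated by \cite[Cor.~2.4]{CIK}. So it is a positive tilting bundle. A pinwheel resolution has none.
\end{proof}

For complete local compound Du Val singularities, the analogous correspondence between basic maximal modifying generators and minimal models is a bijection \cite[\S1.4]{Wem}. Note that Corollary~\ref{cor:nccr} puts no restriction on the ranks of the $M_i$, and it does not assume that $\Lambda$ arises from the McKay quiver by mutations.

\subsection{A Projective Threefold}\label{sub:projective}
Beilinson's bundle $\CT$ has the additional property that $\Ext^{>0}(\CT,\CT\otimes\CL)=0$ for all nef line bundles $\CL$. On a general projective toric threefold, this cannot be combined with positivity.

\begin{corollary}
There are a smooth projective toric threefold $X$ and a nef divisor $D$ on $X$ such that any positive tilting bundle $\CT$ on $X$ satisfies
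\[
\Ext^1\big(\CT,\CT(jD)\big)\oplus\Ext^2\big(\CT,\CT(jD)\big)\neq0\quad\text{for all }j\gg0.
\]
\end{corollary}

\begin{proof}
Let $Y$ be as in Theorem~\ref{thm:main}. It is the blow-up of a torus invariant ideal on $\C^3/G$. Extend this ideal to $\PP^3/G$, blow it up, normalize, and resolve the singularities torically without changing the smooth locus \cite[Thm.~11.1.9]{CLS}. We obtain a smooth projective toric threefold $X\to\PP^3/G$ in which $Y$ is the preimage of $\C^3/G$.

Let $D$ be the pullback of a positive Cartier multiple of the divisor at infinity. It is nef and effective, with support $X\setminus Y$. Hence
\[
\Ext^i(\CT|_Y,\CT|_Y)=\varinjlim_j\Ext^i\big(\CT,\CT(jD)\big).
\]
If both groups in the statement vanished for infinitely many $j$, then $\CT|_Z$ would be trivial by Theorem~\ref{thm:main}. As before, the sheaf $\CO_C(-1)$ would show that $\CT$ does not generate.
\end{proof}

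\end{document}
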